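\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\title{An elementary count of solutions to Mordell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\subsection{Setting and main results}
For each nonzero integer $k$, Mordell's equation
\begin{equation*}
 n^2=m^3+k
\end{equation*}
has finitely many integer solutions, and Hall's conjecture predicts that they all satisfy $|m|\ll |k|^{2+\varepsilon}$. One may also let $k$ range over $|k|\le X$ and count the solutions of a given size. This question arises when elliptic curves are ordered by discriminant, through the relation $c_4^3-c_6^2=1728\Delta$. Young \cite{Y} used exponential sums to find an asymptotic formula for a smoothed count. We give a short proof of his theorem that uses no Fourier analysis. It has a slightly smaller error term, and it works without the smoothing as well.

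Throughout, $N\ge 2$ and $X>0$ satisfy $N\gg X^{1/2}$, and we put $M=N^{2/3}$ and $Z=N/X$. Let $T(N,X)$ be the number of integer points in the region
\begin{equation}
\label{eq:region}
 \{(m,n)\in\mr^2:\ N\le n\le 2N,\ |n^2-m^3|\le X\},
\end{equation}
and let $V(N,X)$ be its area.

\begin{mytheo}
\label{thm:sharp}
We have
\begin{equation}
\label{eq:sharp}
 T(N,X)=V(N,X)+O\big((N^{1/3}+X^{1/2})\log N\big).
\end{equation}
In particular,
\begin{equation}
\label{eq:upper}
 T(N,X)\ll \frac{XM}{N}+N^{1/3}(\log N)^2.
\end{equation}
\end{mytheo}

Next fix smooth, compactly supported functions $w_1,w_2$ on $\mr$. We take $w_1$ to vanish on the negative reals, so that the sum
\begin{equation}
\label{eq:TS}
 T_S(N,X)=\sum_{m,n\in\mz} w_1\Big(\frac mM\Big)\,w_2\big(Z(n-m^{3/2})\big)
\end{equation}
makes sense. Write $\widehat{w}(0)=\int_\mr w(t)\,dt$. The main theorem is as follows.

\begin{mytheo}
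\label{thm:smooth}
We have
\begin{equation*}
 T_S(N,X)=\frac{XM}{N}\widehat{w_1}(0)\widehat{w_2}(0)+O\big((N^{1/3}+X^{1/2})\log N\big).
\end{equation*}
\end{mytheo}

With $N^\varepsilon$ in place of the logarithms, \eqref{eq:upper} and Theorem \ref{thm:smooth} are Theorems 1.1 and 1.2 of \cite{Y}.

Both theorems come from a single estimate for sets lying near the curve $n=m^{3/2}$. We say that a subset of $\mr^d$ has \emph{bounded complexity} if membership in it is decided by the signs (positive, negative or zero) of $O(1)$ real polynomials of degree $O(1)$. The coefficients are unrestricted. When $m>0$, comparisons of a polynomial $f$ with $m^{1/2}$ or $m^{3/2}$ are allowed, since they are decided by the signs of $f$, $f^2-m$ and $f^2-m^3$.

\begin{myprop}
\label{prop:main}
Let $M\ge1$, $M^{-1/2}\le\delta\le M^{1/2}$ and $\alpha\in\mr$. Suppose that $\Omega\subset\mr^2$ has bounded complexity, and that all $(m,n)\in\Omega$ satisfy
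\begin{equation*}
 0<m\ll M,\qquad n-m^{3/2}=\alpha+O(\delta).
\end{equation*}
Then
\begin{equation*}
 \#(\Omega\cap\mz^2)=\area(\Omega)+O\big(M^{3/4}\delta^{1/2}\log 2M\big),
\end{equation*}
where the implied constant depends only on those in the hypotheses.
\end{myprop}

\subsection{Relation to earlier work}
Among the general theorems on lattice points near curves surveyed in \cite[Section 1.2]{Y}, the strongest for this problem is Huxley's \cite{Hu}, which gives an error term of size $N^{4/9}$. Young reaches the exponent $1/3$ by using the arithmetic of this particular curve. He applies Poisson summation in both variables, evaluates the resulting integrals by stationary phase, splits the dual sum into residue classes, and applies Poisson summation a third time. He then counts small values of a ternary quadratic form with the divisor bound, and treats small $X$ by a separate monotonicity argument. None of these steps is needed below. The unsmoothed asymptotic \eqref{eq:sharp} is not pursued in \cite{Y}.

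Our method is closest to that of Elkies \cite[Section 4.2]{E}, who gave an algorithm listing the solutions of $|m^3-n^2|\ll m$ with $m\le M$, and deduced that there are $O(M^{1/2}\log M)$ of them. Three ideas used here are taken from that work: passing to three variables, cutting the problem into nearly linear pieces, and recognizing the resulting lattices as symmetric squares of plane lattices. Elkies also announced upper and lower bounds for related counts, with the proofs deferred. One of these is the bound $O(dM^{1/2}\log M)$ for the number of solutions of $|n-m^{3/2}-\alpha|<dM^{-1/2}$ with $0<m\le M$, where $d>1$. For $1\le d\le M$, Proposition \ref{prop:main} evaluates this number as $2dM^{1/2}+O((dM)^{1/2}\log 2M)$.

What we add is that these ideas give an asymptotic formula, with Young's error term, once the change of variables is kept exact and each piece is compared with its own volume. The remaining ingredients are standard. The link between Mordell's equation and cubic polynomials is classical \cite{M}, and Lemma \ref{lemma:count} is a special case of Davenport's lemma \cite{D}. Summing over short intervals according to the shortest vector of an associated plane lattice is a familiar step in the determinant method; see Heath-Brown \cite[Sections 4 and 5]{HB}.

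For recent work on the motivating problem of counting elliptic curves by discriminant, see Chan and Koymans \cite{CK}. We have not examined the arguments of that preprint, and nothing here depends on it.

\subsection{Outline of the method}
The number $n-m^{3/2}$ is the value of the cubic $4x^3-3mx+n$ at its local minimum. An integer translation moves this minimum into $[0,1)$, and we divide $[0,1)$ into $p$ equal intervals. For a suitable $p$, Taylor's formula confines the cubics belonging to one interval to a small box in coefficient space. We count them using a basis $u^2,uv,v^2$ of the integer quadratics, where $u,v$ is a reduced basis of the integer linear polynomials. The volumes add up to exactly $\area(\Omega)$, and the errors add up to a multiple of a sum $\sum(q^2+r^2)^{-1}$, which accounts for the logarithm. The only result quoted is Bertrand's postulate.

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:smooth}}
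We first reduce the main theorem to the proposition.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The sum of a compactly supported function over $\mz$ differs from its integral by at most its total variation. Using this in $n$ and then in $m$ gives
\begin{equation*}
 T_S(N,X)=\frac{XM}{N}\widehat{w_1}(0)\widehat{w_2}(0)+O\Big(M+\frac XN\Big).
\end{equation*}
If $X>N^{4/3}$ we are done, since then $M<X^{1/2}$, while $X/N\ll X^{1/2}$ by hypothesis.

Suppose that $X\le N^{4/3}$. In Proposition \ref{prop:main} we may then take $\alpha=0$ and
\begin{equation}
\label{eq:delta}
 \delta=\max(X/N,\,N^{-1/3}),\qquad\text{so that}\qquad M^{3/4}\delta^{1/2}=\max(X^{1/2},N^{1/3}).
\end{equation}
Let $[-C,C]$ contain the supports of $w_1$ and $w_2$. The summand in \eqref{eq:TS} equals
\begin{equation*}
 F(m,n)=\int_0^C\!\!\int_{-C}^C w_1'(s)\,w_2'(t)\,\mathbf 1_{\Omega_{s,t}}(m,n)\,dt\,ds,
\end{equation*}
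where $\Omega_{s,t}$ is defined by $0<m\le sM$ and $-C\le Z(n-m^{3/2})\le t$. The proposition applies to $\Omega_{s,t}$ uniformly in $s$ and $t$. Hence the sum of $F$ over $\mz^2$ differs from its integral over $\mr^2$ by $O((N^{1/3}+X^{1/2})\log N)$. That integral is $MZ^{-1}\widehat{w_1}(0)\widehat{w_2}(0)$, as required.
\end{proof}

For the proposition we need the same comparison of sums and integrals in three variables.

\begin{mylemma}
\label{lemma:count}
Let $L\gg H\gg1$. Suppose that $\cR\subset\mr^3$ has bounded complexity and lies in a box with sides parallel to the axes, of lengths $O(L)$, $O(H)$, $O(H)$. Then
\begin{equation*}
 \#(\cR\cap\mz^3)=\vol(\cR)+O(LH).
\end{equation*}
\end{mylemma}

\begin{proof}
On any line, each defining polynomial either vanishes identically or has $O(1)$ zeros, so the line meets $\cR$ in $O(1)$ intervals and points. Thus the sum of $\mathbf 1_\cR$ over one integer variable differs from the corresponding integral by $O(1)$. Replace the three sums by integrals one at a time. At each step the error $O(1)$ is summed or integrated over the other two sides of the box, which gives $O(LH)$.
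\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $Y=M^{1/4}\delta^{-1/2}$, so that $1\le Y\le M^{1/2}$, and choose a prime $p$ with $2Y<p\le4Y$. Then
\begin{equation}
\label{eq:p}
 p\ge3,\qquad p^{-3}\le M^{1/2}p^{-2}\le\delta,\qquad \delta p\ge1.
\end{equation}

\emph{Passing to three variables.} For $(a,m,n)\in\mr^3$, define $b$ and $c$ by
\begin{equation*}
 P(x):=4(x+a)^3-3m(x+a)+n=4x^3+12ax^2+3bx+c.
\end{equation*}
Thus $b=4a^2-m$ and $c=4a^3-3am+n$, and conversely
\begin{equation}
\label{eq:inverse}
 m=4a^2-b,\qquad n=8a^3-3ab+c.
\end{equation}
The map $(a,m,n)\mapsto(a,b,c)$ therefore preserves volume and permutes $\mz^3$. For $m>0$ put $\xi=\frac12\sqrt m-a$. Expanding $P$ about $\xi$ gives
\begin{equation}
\label{eq:taylor}
 P(x)=4(x-\xi)^3+6\sqrt m\,(x-\xi)^2+(n-m^{3/2}).
\end{equation}

For $j=0,\dots,p-1$, let $\cR_j$ be the set of $(a,b,c)\in\mr^3$ with $(m,n)\in\Omega$ and $j\le p\xi<j+1$. It has bounded complexity. For fixed $(m,n)\in\Omega$, the condition $0\le\xi<1$ puts $a$ in a half-open interval of length one, which contains exactly one integer. Hence
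\begin{equation}
\label{eq:unfold}
 \#(\Omega\cap\mz^2)=\sum_j\#(\cR_j\cap\mz^3),\qquad \area(\Omega)=\sum_j\vol(\cR_j).
\end{equation}

Fix $j$ and write $y=px-j$. On $\cR_j$ we have $x-\xi=(y-\eta)/p$, where $\eta=p\xi-j\in[0,1)$. By \eqref{eq:taylor} and \eqref{eq:p}, the polynomial $P-4p^{-3}y^3-\alpha$ is a quadratic in $y$ with coefficients $O(\delta)$. From now on we identify $(a,b,c)$ with $12ax^2+3bx+c$. Then the difference of any two elements of $\cR_j$ has the form
\begin{equation}
\label{eq:box}
 \gamma_2y^2+\gamma_1y+\gamma_0,\qquad \gamma_0,\gamma_1,\gamma_2\ll\delta.
\end{equation}

\emph{Choosing a basis.} The plane lattice
\begin{equation*}
 \Lambda_j=\{(q,r)\in\mz^2:\ r\equiv jq \!\!\pmod p\}
\end{equation*}
has determinant $p$. Let $e_1=(q_1,r_1)$ be a shortest nonzero vector, of length $\lambda_j$. Complete it to a basis by $e_2=(q_2,r_2)$, with $q_1r_2-q_2r_1=p$. The component of $e_2$ perpendicular to $e_1$ has length $p/\lambda_j$. After adding a multiple of $e_1$, the parallel component has length at most $\lambda_j/2\le|e_2|/2$. Therefore
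\begin{equation}
\label{eq:reduced}
 \lambda_j\le|e_2|\le 2p/\lambda_j,\qquad\text{and in particular}\qquad\lambda_j^2\le2p.
\end{equation}

The map $(q,r)\mapsto(qy+r)/p=qx+(r-jq)/p$ is an isomorphism from $\Lambda_j$ to $\mz x+\mz$. Let $u$ and $v$ be the images of $e_1$ and $e_2$. They generate the same additive group as $x,1$, so $u^2,uv,v^2$ generate the same group as $x^2,x,1$. Moreover,
\begin{equation*}
 y=r_2u-r_1v,\qquad 1=-q_2u+q_1v.
\end{equation*}
In both expressions the coefficient of $u$ is $O(p/\lambda_j)$ and that of $v$ is $O(\lambda_j)$. Multiplying them in pairs, we find that each of $y^2$, $y$ and $1$ has coordinates $O(p^2/\lambda_j^2)$, $O(p)$, $O(\lambda_j^2)$ in the basis $12u^2$, $12uv$, $12v^2$. By \eqref{eq:box} and \eqref{eq:reduced}, in these coordinates $\cR_j$ lies in a box with sides $O(L)$, $O(H)$, $O(H)$, where
\begin{equation*}
 L=\delta p^2/\lambda_j^2,\qquad H=\delta p,\qquad 2L\ge H\ge1.
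\end{equation*}

\emph{Counting.} The basis $12u^2$, $12uv$, $12v^2$ generates the sublattice of $\mz^3$ on which $4\mid b$ and $12\mid c$, of index $48$. In the new coordinates each of its $48$ cosets is a translate of the standard lattice, and $\cR_j$ has volume $\vol(\cR_j)/48$. Applying Lemma \ref{lemma:count} to each coset, we obtain
\begin{equation}
\label{eq:piece}
 \#(\cR_j\cap\mz^3)=\vol(\cR_j)+O\big(\delta^2p^3\lambda_j^{-2}\big).
\end{equation}

Since $p$ is prime, a vector lying in two different lattices $\Lambda_j$ has both coordinates divisible by $p$. As $0<\lambda_j\le\sqrt{2p}<p$, the shortest vectors chosen for different $j$ are distinct. Consequently
\begin{equation*}
 \sum_j\lambda_j^{-2}\le\sum_{0<q^2+r^2\le2p}\frac1{q^2+r^2}\ll\log p.
\end{equation*}
Summing \eqref{eq:piece} over $j$ and using \eqref{eq:unfold}, we conclude that
\begin{equation*}
 \#(\Omega\cap\mz^2)-\area(\Omega)\ll\delta^2p^3\log p\ll M^{3/4}\delta^{1/2}\log2M.\qedhere
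\end{equation*}
\end{proof}

This completes the proof of the main theorem. The unsmoothed count is handled in the same way.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $X\le N^{4/3}$, then on \eqref{eq:region} we have $0<m^3\le5N^2$ and $|n-m^{3/2}|\le X/N$. So \eqref{eq:sharp} is Proposition \ref{prop:main} with the choice \eqref{eq:delta}.

For any $X\ll N^2$, the section of \eqref{eq:region} above $m$ is empty unless $|m|\ll M$, and is an interval of length $\ell(m)\le X/N$. The points with $m^3\in\{N^2\pm X,\,4N^2\pm X\}$ cut the $m$-axis into at most five intervals. On each of them $\ell$ is either constant or one of the monotone functions
\begin{equation*}
 \sqrt{m^3+X}-N,\qquad 2N-\sqrt{m^3-X},\qquad \sqrt{m^3+X}-\sqrt{m^3-X}.
\end{equation*}
Thus $\ell$ has total variation $O(X/N)$, and
\begin{equation*}
 T(N,X)=\sum_{m\in\mz}\ell(m)+O(M)=V(N,X)+O(M+X/N).
\end{equation*}
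This gives \eqref{eq:sharp} for $X>N^{4/3}$. Finally, \eqref{eq:upper} follows from $V(N,X)\ll XM/N$ and the inequality $X^{1/2}\log N\le XN^{-1/3}+N^{1/3}(\log N)^2$.
\end{proof}

\section{Remarks on improving the error term}
Both parts of the error term can be seen on the plane $c=0$, where \eqref{eq:inverse} gives
\begin{equation*}
 m=4a^2-b,\qquad n=8a^3-3ab,\qquad m^3-n^2=3a^2b^2-b^3.
\end{equation*}
With $t=2a$, the line $b=0$ consists of trivial solutions $(t^2,t^3)$, and the line $b=-1$ is the Davenport family $(t^2+1,\,t^3+\frac32t)$ discussed in \cite{Y}. Let $N$ be large and let $\kappa>0$ be a small constant. The integers $a,b$ with $\frac54N\le8a^3\le\frac74N$ and $|b|\le\kappa X^{1/2}N^{-1/3}$ give $\gg N^{1/3}+X^{1/2}$ distinct points of \eqref{eq:region}.

When $X=o(N^{2/3})$ the area of \eqref{eq:region} is $o(N^{1/3})$, so in that range \eqref{eq:sharp} is best possible apart from the logarithm. For larger $X$, this plane alone contributes as many points as the error term, again up to the logarithm. This suggests that saving a further power of $N$ would require a secondary main term, in line with the conjectures in \cite[Section 3]{Y}. We prove nothing in that direction.

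\end{document}
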